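\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Tam}{\operatorname{Tam}^{\delta}_n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{Linear Intervals in the alt-Tamari Posets:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chenevière counted the linear intervals of each height in the alt-Tamari
posets and found that the result does not depend on the increment function.
We give a short, self-contained proof of this theorem.
We read a Dyck path as the history of a waiting line, so that a rotation
delays exactly one departure.
One lemma on departure times then determines both the order and its linear
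intervals.
The nontrivial ones are counted by direct bijections on words.
\end{abstract}

\tableofcontents

\section*{Introduction}

An interval of a finite poset is \emph{linear} when it is a chain, and its
\emph{height} is then $k$ if it has $k+1$ elements.
In \cite{Che}, Chenevière attached to each function
$\delta\colon\{1,\dots,n\}\to\{0,1\}$ an order $\Tam$ on the Dyck paths of
size $n$, the alt-Tamari poset.
The constant functions $0$ and $1$ give the Dyck lattice and the Tamari
lattice.
He showed that the same binomial coefficients count the linear intervals
throughout this family.

The original proof first shows that rotations are covering relations.
It then classifies the linear intervals by induction on the height, after a
case analysis of the squares and pentagons formed by two successive rotations.
Finally, it decomposes these intervals into sequences of Dyck paths, which are
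counted by Lagrange inversion.
Ceballos and Chenevière \cite{CC} extended the independence of $\delta$ to the
alt $\nu$-Tamari lattices, by passing to a model on trees and constructing
horizontal and vertical flushing bijections.
More recently, La \cite{La} approached it through local refinements of
distributive lattices embedded in a grid.

Our proof stays on words from beginning to end.
Its main point is Lemma~\ref{lem:early}, which replaces the study of covering
relations, the squares and pentagons, and the induction on the height.
The independence of $\delta$ comes from sliding one down step at a time
(Lemma~\ref{lem:slide}).
We need no trees, no lattice property and no generating series.
The only result used without proof is that Dyck paths are counted by the
Catalan numbers.

Several ingredients come from earlier work.
Left and right intervals and the statement of
Proposition~\ref{prop:structure} are due to Chenevière \cite{Che}.
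The easy half of our proof of it follows his argument for the Dyck lattice, and
the encoding of these intervals by marked paths is used in \cite{CC}.
Our departure times are a variant of the bracket vectors of Huang and Tamari
\cite{HT}.
Coordinates of this kind are known for the $\nu$-Tamari lattices \cite{CPS} and
for framing lattices \cite{BC}, so we claim no novelty for the existence of a
componentwise description of the order.
The waiting line is an output-restricted deque in the sense of Knuth
\cite[\S2.2.1]{Knuth}.
The last count combines the cut at a minimum, familiar from the cycle lemma
\cite{DM}, with the classical reflection principle.

\medskip
Section~\ref{sec:def} defines the posets and the departure times.
Section~\ref{sec:linear} describes the linear intervals and counts them, which
gives the following statement.

\begin{theorem}[Chenevière \cite{Che}]\label{thm:main}
Let $n\geq1$ and $\delta\colon\{1,\dots,n\}\to\{0,1\}$.
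The number of linear intervals of height $k$ in $\Tam$ is
\begin{itemize}
\item $\displaystyle\frac1{n+1}\binom{2n}{n}$ if $k=0$,
\item $\displaystyle\binom{2n-1}{n-2}$ if $k=1$,
\item $\displaystyle2\binom{2n-k}{n-k-1}$ if $2\leq k<n$,
\item $0$ if $k\geq n$.
\end{itemize}
\end{theorem}

\section{Definitions and basic properties}\label{sec:def}

\subsection{Dyck paths and alt-Tamari posets}

We fix $n$ and $\delta$ throughout.
A word in the letters $u$ and $d$ is viewed as a path, whose \emph{level} rises
by $1$ at an up step $u$ and falls by $1$ at a down step $d$.
A \emph{Dyck path} has $n$ steps of each kind, starts at level $0$ and never
goes below it.
We call its up steps $u_1,\dots,u_n$ from left to right.
A \emph{factor} is a block of consecutive steps, and a \emph{valley} is a
factor $du$.

Give $u_i$ the weight $\delta(i)$ and every down step the weight $-1$.
The \emph{elevation} of a factor is its total weight; it is at most the change
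of level along the factor.
The \emph{excursion} of $u_i$ (its $\delta$-excursion in \cite{Che}) is the
shortest factor of elevation $0$ that begins with $u_i$.
It exists because the whole suffix beginning with $u_i$ has elevation at
most~$0$.

If $\delta(i)=0$, this excursion is $u_i$ alone.
If $\delta(i)=1$, its nonempty proper prefixes have positive elevation, so it
reads $u_iXd$, where $X$ has elevation $0$ and no prefix of negative elevation.
Cutting $X$ at each return to elevation $0$ writes it uniquely as a product of
excursions, possibly empty.
Conversely, if $\delta(i)=1$ and $X$ is such a product, then $u_iXd$ is an
excursion.

The \emph{rotation} at a valley moves its down step over the excursion $C$ of
its up step:
\[
A\,d\,C\,B\ \longrightarrow\ A\,C\,d\,B .
\]
In the poset $\Tam$, we have $P\leq Q$ when some sequence of rotations,
possibly empty, leads from the Dyck path $P$ to the Dyck path $Q$.

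\subsection{Departure times}

Read a Dyck path $P$ from left to right as the history of a waiting line,
initially empty.
\begin{itemize}
\item At the step $u_i$, customer $i$ joins the line, at the \emph{front} if
$\delta(i)=1$ and at the \emph{back} if $\delta(i)=0$.
\item At a down step, the customer $x$ at the front leaves.
We label this step $d_x$.
\end{itemize}
When $x$ and $y$ are in the line together, which of them is ahead is decided by
$\delta(\max(x,y))$.
Thus \emph{the priority between two customers does not depend on the path}.

The \emph{departure time} $t_x(P)$ is the number of up steps before $d_x$, so
that $x\leq t_x(P)\leq n$.
The vector $t(P)=(t_1(P),\dots,t_n(P))$ determines $P$, since it tells how many
down steps directly follow each up step.
Vectors are compared componentwise.

For instance, with $\delta=(1,0,1,0)$, the rotation
\[
u_1u_2\,d_1\,(u_3u_4d_3)\,d_2d_4\ \longrightarrow\
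u_1u_2\,(u_3u_4d_3)\,d_1\,d_2d_4
\]
changes the vector $(2,4,4,4)$ into $(4,4,4,4)$.

\begin{lemma}\label{lem:rotation}
In the rotation of $P$ at a valley $d_xu_i$, every down step keeps its label.
Hence only the coordinate $t_x$ changes.
It increases from $i-1$ to $i$ if $\delta(i)=0$, and from $i-1$ to $t_i(P)$ if
$\delta(i)=1$.
\end{lemma}

\begin{proof}
Read the excursion $C$ of $u_i$, starting from an arbitrary line.
If $\delta(i)=1$, then after each nonempty proper prefix of $C$, the position
of $i$ counted from the front is the elevation of this prefix.
So the last step of $C$ is $d_i$, and nobody behind $i$ leaves during $C$.
If $\delta(i)=0$, then $C=u_i$.
In both cases the labels within $C$ do not depend on the initial line, and the
net effect of $C$ is to append a fixed list of customers at the back.
This commutes with removing $x$ from the front.
\end{proof}

Suppose that $t(P)\leq t(Q)$.
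We say that a step $d_x$ of $P$ is \emph{early}, with respect to $Q$, if
$t_x(P)<t_x(Q)$.
A valley is early if its down step is.

\begin{lemma}\label{lem:early}
Suppose that $t(P)\leq t(Q)$.
\begin{itemize}
\item[(a)] An early step of $P$ is followed by an up step or by another early
step.
\item[(b)] If $P'$ is the rotation of $P$ at an early valley, then
$t(P')\leq t(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $d_x$ be early.
It is not the last step, as $t_x(P)<n$.
If the next step is a down step $d_y$, then $x$ has priority over $y$.
Since $x\leq t_x(P)=t_y(P)\leq t_y(Q)$, in $Q$ customer $x$ arrives before $y$
leaves, and so $x$ leaves before $y$ does.
Therefore $t_y(Q)\geq t_x(Q)>t_x(P)=t_y(P)$, and $d_y$ is early.

(b) Let $d_xu_i$ be the valley, so that $x<i\leq t_x(Q)$.
By Lemma~\ref{lem:rotation}, only $t_x$ has to be checked.
If $\delta(i)=0$, then $t_x(P')=i\leq t_x(Q)$.
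If $\delta(i)=1$, then in $Q$ customer $i$ joins at the front while $x$ is
waiting, and so leaves before $x$.
Therefore $t_x(P')=t_i(P)\leq t_i(Q)\leq t_x(Q)$.
\end{proof}

\begin{corollary}\label{cor:order}
We have $P\leq Q$ if and only if $t(P)\leq t(Q)$.
In this case, a rotation of $P$ stays in $[P,Q]$ if and only if its valley is
early.
\end{corollary}

\begin{proof}
Rotations increase $t$.
Conversely, if $t(P)\leq t(Q)$ and $P\neq Q$, the last early step of $P$ begins
a valley by (a).
By (b), rotating there increases $t(P)$ without exceeding $t(Q)$.
Repeating this, we reach $Q$.
The second claim now follows from (b) and Lemma~\ref{lem:rotation}.
\end{proof}

\section{Linear intervals in the alt-Tamari posets}\label{sec:linear}

\subsection{Structure of the intervals}

In an interval $[P,Q]$, early steps are always taken with respect to $Q$.

\begin{definition}\label{def:leftright}
Let $k\geq1$, and let $C,C_1,\dots,C_k$ stand for excursions.
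We call $[P,Q]$
\begin{itemize}
\item a \emph{left interval} if $P=A\,d^k\,C\,B$ and $Q=A\,C\,d^k\,B$,
\item a \emph{right interval} if $P=A\,d\,C_1\cdots C_k\,B$ and
$Q=A\,C_1\cdots C_k\,d\,B$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:structure}
The intervals of Definition~\ref{def:leftright} are linear of height $k$.
Conversely, every linear interval $[P,Q]$ with $P\neq Q$ is a left or a right
interval.
\end{proposition}

\begin{proof}
A left or right interval contains a sequence of rotations
$P=P_0\to\dots\to P_k=Q$, given respectively by
\[
P_j=A\,d^{k-j}\,C\,d^j\,B
\qquad\text{and}\qquad
P_j=A\,C_1\cdots C_j\,d\,C_{j+1}\cdots C_k\,B .
\]
By Lemma~\ref{lem:rotation}, the early steps of $P_j$ are those that still have
to move in this sequence.
Hence $P_j$ has a single early valley for $j<k$, and there is no other sequence
of rotations from $P$ to $Q$.
Every element of $[P,Q]$ lies on such a sequence, so
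$[P,Q]=\{P_0,\dots,P_k\}$.

\medskip
Conversely, let $[P,Q]$ be linear with $P\neq Q$.
No $R\in[P,Q]$ has two early valleys, for the two rotations would raise
different coordinates and give incomparable elements of $[P,Q]$.
By Lemma~\ref{lem:early}(a), each maximal block of early steps ends at an early
valley.
Thus \emph{the early steps of every $R\in[P,Q]$ are consecutive}.
In particular $P=A\,d^m\,C\,B$, where $d^m$ consists of all the early steps and
$C$ is an excursion.

If $m=1$, a sequence of rotations from $P$ to $Q$ can move only this one step,
so $[P,Q]$ is a right interval.

If $m\geq2$, move the $m$ early steps over $C$ one after the other.
By Corollary~\ref{cor:order} we stay in $[P,Q]$, and the last two paths
obtained are
\[
R=A\,d\,C\,d^{m-1}\,B
\qquad\text{and}\qquad
R'=A\,C\,d\,d^{m-1}\,B .
\]
In $R$, the step before $C$ has not moved and is still early.
As early steps are consecutive, the $m-1$ steps after $C$ are no longer early.
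So the only step of $R'$ that might be early is the one just moved.
But it is followed by a down step that is not early, and
Lemma~\ref{lem:early}(a) rules it out.
Hence $t(R')=t(Q)$, that is $R'=Q$, and $[P,Q]$ is a left interval.
\end{proof}

\subsection{Description by marked paths}

The down steps displayed in Definition~\ref{def:leftright} are the early steps
of $P$, so the interval determines them.
For $k\geq1$, we may therefore identify
\begin{itemize}
\item the left intervals of height $k$ with the Dyck paths having a marked
factor $d^ku$,
\item the right intervals of height $k$ with the Dyck paths having a marked
down step followed by at least $k$ consecutive excursions.
\end{itemize}
For $k=1$ the two families coincide.
For $k\geq2$ they are disjoint, since $P$ has $k$ early steps in the first and
one in the second.
Only the second description involves $\delta$, and we now remove this
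dependence.

For a word $A$ and $k\geq0$, let $N(A,k)$ be the number of Dyck paths that
begin with $A$ and continue with at least $k$ consecutive excursions.

\begin{lemma}\label{lem:slide}
For $k\geq1$, we have $N(A,k)=N(Au,k-1)$.
\end{lemma}

\begin{proof}
Both sides count only paths beginning with $Au$.
We may assume that such paths exist; let $u_i$ be this up step.
If $\delta(i)=0$, then $u_i$ is an excursion, and both sides count the same
paths.

If $\delta(i)=1$, the left side requires at least $k-1$ consecutive excursions
just after the excursion of $u_i$, and the right side requires them in its
interior.
The two sides thus count the Dyck paths of the respective forms
\[
A\,u_i\,X\,d\,Y\,B
\qquad\text{and}\qquad
A\,u_i\,X\,Y\,d\,B,
\]
where $X$ is any product of excursions and $Y$ is a product of exactly $k-1$
excursions.
Both factorizations are unique.
Exchanging $d$ and $Y$ preserves the numbering of the up steps, so $X$ and $Y$
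remain products of the same excursions.
It also sends Dyck paths to Dyck paths in both directions: neither $u_iXdY$ nor
$u_iXYd$ has a prefix of negative elevation, so neither goes below its starting
level.
This exchange is the required bijection.
\end{proof}

\begin{corollary}\label{cor:same}
For $k\geq1$, there are as many right intervals as left intervals of
height~$k$.
\end{corollary}

\begin{proof}
Iterating the lemma gives $N(A,k)=N(Au^k,0)$.
Summed over all words $A$ ending with $d$, the left side counts the right
intervals of height $k$, and the right side counts the Dyck paths with a marked
factor $du^k$.
Reading a path backwards and exchanging $u$ with $d$ turns this factor into
$d^ku$.
\end{proof}

\subsection{Counting}

\begin{lemma}\label{lem:count}
The number of Dyck paths with a marked factor $d^ku$ is
$\binom{2n-k}{n-k-1}$ if $1\leq k<n$, and $0$ if $k\geq n$.
\end{lemma}

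\begin{proof}
Some down step must come after the factor, so there is no such path for
$k\geq n$.
For $k<n$, consider the map
\[
A\,d^ku\,B\ \longmapsto\ B\,u\,A .
\]
The word on the left is a Dyck path exactly when it has $n$ up steps and, for
some $h\geq1$, the part $A$ leads from level $0$ to level $h+k-1$ and the part
$B$ from level $h$ to level $0$, neither going below $0$.
Equivalently, the word $BuA$ has $n$ up steps and $n-k$ down steps and, started
at level $0$, has a negative minimum $-h$ that is reached for the last time at
the end of $B$.
The map is therefore a bijection onto the words with $n$ up steps and $n-k$
down steps that reach level $-1$.
Its inverse cuts such a word at its last minimum, which is followed by an up
step because the final level is $k>0$.

Now exchange $u$ and $d$ in the prefix ending at the first visit to level $-1$.
This gives a word with $n+1$ up steps and $n-k-1$ down steps.
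Every such word reaches level $1$, and the same exchange up to its first visit
there is the inverse operation.
There are $\binom{2n-k}{n-k-1}$ of these words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The intervals of height $0$ correspond to the $\frac1{n+1}\binom{2n}{n}$ Dyck
paths.
For $k\geq1$, the linear intervals of height $k$ are the left and the right
ones, by Proposition~\ref{prop:structure}.
By Corollary~\ref{cor:same} and Lemma~\ref{lem:count}, each of these two
families has $\binom{2n-k}{n-k-1}$ members if $k<n$, and none otherwise.
They coincide for $k=1$ and are disjoint for $k\geq2$.
\end{proof}

\appendix

\section{Table}

As an illustration, we list the vectors $t(P)$ for $n=3$ in the two extreme
cases.

\begin{center}
\begin{tabular}{c|ccccc}
$P$ & $ududud$ & $uuddud$ & $uduudd$ & $uududd$ & $uuuddd$\\ \hline
$\delta=(0,0,0)$ & $123$ & $223$ & $133$ & $233$ & $333$\\
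$\delta=(1,1,1)$ & $123$ & $223$ & $133$ & $323$ & $333$
\end{tabular}
\end{center}

In both rows the left interval of height $2$ is $[223,333]$.
The right interval of height $2$ is $[133,333]$ in the first row and
$[123,323]$ in the second.

\end{document}
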